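\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,adjustbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\setlist[enumerate]{label={\upshape(\arabic*)},itemsep=0.2em}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SR}[1]{\mathrm{S}^{\mathtt{R}}_{#1}}
\newcommand{\ST}[1]{\mathrm{S}^{\mathtt{T}}_{#1}}
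\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\RQEA}[1]{\ensuremath{\textnormal{\textsc{R\'enyiQEA}}_{#1}}}
\newcommand{\TQEA}[1]{\ensuremath{\textnormal{\textsc{TsallisQEA}}_{#1}}}

\begin{document}

\title{Computational complexity of estimating quantum entropies\\ beyond the low-rank regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how hard it is to estimate the $\alpha$-R\'enyi entropy and the $q$-Tsallis entropy of a quantum state given by a circuit, with no restriction on its rank. For every positive order, Liu (STACS 2026) proved that the corresponding promise problems, \RQEA{\alpha} and \TQEA{q}, are \cc{BQP}-hard. Chen, Liu, and Wang later raised this to \cc{NIQSZK}-hardness for \TQEA{q} with $0<q<1$. For fixed, efficiently computable orders and a \emph{constant} promise gap, we prove the following.
\begin{itemize}
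\item For every $0\le q<1$, \TQEA{q} is \cc{PSPACE}-complete. With the known results for $q\ge1$, this determines the complexity of \TQEA{q} at every order.
\item For every integer $\alpha\ge2$ and for $\alpha=\infty$, \RQEA{\alpha} is \cc{coSBQP}-complete. It is \cc{coSBQP}-hard for every $\alpha>1$ and \cc{SBQP}-hard for every $0<\alpha<1$, hence \cc{PP}-hard under Turing reductions at every positive order other than $1$. At order $0$ it is \cc{PH}-hard.
\end{itemize}
With an exponentially small gap, we show that \RQEA{\alpha} is \cc{PP}-complete for integers $\alpha\ge2$ and \cc{PSPACE}-complete at all other orders, including the von Neumann entropy.

The \cc{PSPACE}-hardness results encode a quantified Boolean formula in the signs of eight exponentially long cycles. The low moments of the resulting state do not depend on the formula, but every fractional moment reveals its truth value.
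\end{abstract}

\tableofcontents

\section{Introduction}

Estimating entropies is one of the basic tasks in testing properties of quantum states~\cite{MdW16}. When a state $\rho$ is specified by a circuit that prepares it, the task becomes a promise problem: decide whether the entropy of $\rho$ is at least $t+g$ or at most $t-g$, for a threshold $t$ and a gap $g$ that is usually constant. For the von Neumann entropy $\mathrm{S}(\rho)=-\Tr(\rho\ln\rho)$, this is \textsc{Quantum Entropy Approximation}, a complete problem for the zero-knowledge class \cc{NIQSZK}~\cite{BASTS10,CCKV08}.

Two families of entropies contain the von Neumann entropy as their limit at order $1$. They are the quantum $\alpha$-R\'enyi entropy and the quantum $q$-Tsallis entropy,
\[
\SR{\alpha}(\rho)=\frac{\ln\Tr(\rho^\alpha)}{1-\alpha}
\qquad\text{and}\qquad
\ST{q}(\rho)=\frac{\Tr(\rho^q)-1}{1-q},
\]
and we denote their promise problems by \RQEA{\alpha} and \TQEA{q}. The query and sample complexities of estimating these quantities are being actively sharpened~\cite{CLW26,Wan26,HLZ26,XGL26}.

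Their computational complexity is less well understood. Liu~\cite{Liu26a} proved \cc{BQP}-hardness at every positive order, already for states of rank two. This is tight for states of polynomial rank. It is also tight for \TQEA{q} with $q>1$, which lies in \cc{BQP} at any rank~\cite{LW25}. Subsequently, Chen, Liu, and Wang~\cite{CLW26} proved that \TQEA{q} is \cc{NIQSZK}-hard for $0<q<1$. To our knowledge, no completeness result at unrestricted rank was known for any Tsallis order below $1$, or for any R\'enyi order other than $1$. The hardness of \RQEA{\alpha} and the complexity at order $0$ are both posed as open problems in~\cite[Section~1.4]{Liu26a}. We therefore ask:

\begin{problem}\label{prob:main}
Which complexity classes do \RQEA{\alpha} and \TQEA{q} capture when the rank of the state is unrestricted?
\end{problem}

\subsection{Main results}

Throughout, $n$ is the number of qubits of the state, and orders are fixed and efficiently computable (for example, rational). Reductions are Karp reductions unless stated otherwise. Our first result answers Problem~\ref{prob:main} for the Tsallis entropy.

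\begin{theorem}[Informal version of Theorem~\ref{thm:tsallis}]\label{thm:tsallis-informal}
For every $0\le q<1$, \TQEA{q} with constant gap is \cc{PSPACE}-complete. It remains so with gap $2^{(1-q)n-n^{\varepsilon}}$, for any constant $\varepsilon\in(0,1)$.
\end{theorem}

For scale, the largest $q$-Tsallis entropy of an $n$-qubit state is $\Theta(2^{(1-q)n})$. Together with~\cite{BASTS10,CCKV08,LW25,Liu26a}, Theorem~\ref{thm:tsallis-informal} gives a trichotomy.

\begin{corollary}
With constant gap, \TQEA{q} is \cc{PSPACE}-complete for $0\le q<1$, \cc{NIQSZK}-complete for $q=1$, and \cc{BQP}-complete for $q>1$.
\end{corollary}

For the R\'enyi entropy, the relevant class is \cc{SBQP}~\cite{Kup15}, which captures multiplicative approximation of the acceptance probability of a quantum circuit. It equals Vyalyi's class \cc{A_0PP}, contains \cc{QMA} and \cc{NQP}, and is contained in \cc{PP}~\cite{Vya03,Kup15}.

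\begin{theorem}[Informal version of Theorems~\ref{thm:renyi} and~\ref{thm:zero} and Corollary~\ref{cor:turing}]\label{thm:renyi-informal}
With constant gap, and even with gap $n^{1-\varepsilon}$:
\begin{enumerate}
\item \RQEA{\alpha} is \cc{coSBQP}-complete for every integer $\alpha\ge2$ and for $\alpha=\infty$.
\item \RQEA{\alpha} is \cc{SBQP}-hard for $0<\alpha<1$ and \cc{coSBQP}-hard for $\alpha>1$. In both ranges it is \cc{PP}-hard under Turing reductions.
\item \RQEA{0} is hard for the polynomial-time hierarchy \cc{PH}.
\end{enumerate}
\end{theorem}

Thus, unless $\cc{PP}\subseteq\cc{BQP}$, the R\'enyi entropy is strictly harder to estimate than the Tsallis entropy at every order above $1$. The hard states in item~(2) have at most two distinct eigenvalues. For states with polynomially many distinct eigenvalues, we show that the \cc{PP}-hardness is tight.

Finally, when the gap is exponentially small, we classify every R\'enyi order.

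\begin{theorem}[Informal version of Theorem~\ref{thm:precise}]\label{thm:precise-informal}
With gap $2^{-n^\varepsilon}$, \RQEA{\alpha} is \cc{PP}-complete for $\alpha\in\{2,3,\dots\}$ and \cc{PSPACE}-complete for every other $\alpha\in[0,\infty]$.
\end{theorem}

Table~\ref{table:results} compares the constant-gap results with earlier work.

\begin{table}[ht]
\centering
\adjustbox{max width=\textwidth}{
\begin{tabular}{llll}
\toprule
Problem & Order & Previously & This work\\
\midrule
\TQEA{q} & $q=0$ & \cc{NQP}-hard \cite{Liu26a} & \cc{PSPACE}-complete\\
 & $0<q<1$ & \cc{NIQSZK}-hard \cite{CLW26} & \cc{PSPACE}-complete\\
\midrule
\RQEA{\alpha} & $\alpha=0$ & \cc{NQP}-hard \cite{Liu26a} & \cc{PH}-hard, in \cc{PSPACE}\\
 & $0<\alpha<1$ & \cc{BQP}-hard \cite{Liu26a} & \cc{SBQP}-hard, in \cc{PSPACE}\\
 & non-integer $\alpha>1$ & \cc{BQP}-hard \cite{Liu26a} & \cc{coSBQP}-hard, in \cc{PSPACE}\\
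 & $\alpha=2,3,\dots$ or $\infty$ & \cc{BQP}-hard \cite{Liu26a} & \cc{coSBQP}-complete\\
\bottomrule
\end{tabular}}
\caption{Estimating quantum entropies with constant gap and unrestricted rank.}
\label{table:results}
\end{table}

\subsection{Previous approaches and their limits}

The reductions in~\cite{Liu26a} mix two pure states, so that every entropy becomes a binary entropy of their overlap. Inequalities between binary entropies then transfer hardness from order $2$ to the other orders. At positive orders the low-rank problems lie in \cc{BQP}, so stronger hardness must come from states of large rank. At large rank, inequalities between orders lose a constant factor of the entropy, which can far exceed the gap.

A second approach starts from the problem of testing closeness to the maximally mixed state, and bounds the entropy in terms of that distance~\cite{CCKV08,KLGN19,LW25,CLW26}. It handles states of exponential rank. However, its starting problem lies in \cc{NIQSZK}, which limits the hardness that it can deliver.

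We use neither kind of inequality. Instead, we build states of exponential rank whose spectra are known exactly.

\subsection{Proof techniques}

\paragraph{Cycle states.}
Consider a quantified Boolean formula with truth value $b\in\{0,1\}$. The commutator constructions of Barrington~\cite{Bar89} and of Ben-Or and Cleve~\cite{BC92}, scaled up to \cc{PSPACE} as by Cai and Furst~\cite{CF91}, give exponentially many gates $G_0,\dots,G_{T-1}$ on three bits whose product is $\mathrm{CNOT}^b$. Each gate is efficiently computable from its index. Attaching a cyclic clock, in the spirit of Feynman and Kitaev~\cite{KSV02}, gives an efficient unitary $W$ of dimension $N=8T$ whose spectrum depends only on $T$ and $b$.

Our first observation is that
\[
\rho=\frac{(I-W)(I-W)^\dagger}{2N}
\]
can be prepared exactly with one controlled application of $W$. Up to a change of basis, $\rho$ is the normalized Laplacian of eight signed cycles of length $T$.

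The second observation is that $\Tr(\rho^q)$ is proportional to a Riemann sum of $|\sin x|^{2q}$, and $b$ determines the offsets of the sample points. Such a sum sees only the Fourier coefficients whose index is a multiple of $T$. For an integer $0<q<T$, all of these vanish except the zeroth, so the sum does not depend on $b$. For non-integer $q$, the coefficients decay only polynomially, and $b$ changes $\Tr(\rho^q)$ by a relative amount $\Theta(T^{-1-2q})$.

This amount is exponentially small. When $q<1$, however, each additional maximally mixed qubit multiplies $\Tr(\rho^q)$ by $2^{1-q}>1$. Polynomially many such qubits turn the small relative difference into a large additive one.

\paragraph{Depolarized states.}
Adding maximally mixed qubits only shifts the R\'enyi entropy, so Theorem~\ref{thm:renyi-informal} needs another construction. We mix a pure state with the maximally mixed state, and let one of the two weights be the acceptance probability $p$ of a quantum circuit. The R\'enyi entropy is then governed by $p\,2^{|1-1/\alpha|n}$. For $\alpha\neq1$, we can choose $n$ to detect any prescribed exponentially small value of $p$.

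For the matching upper bound, we view $\Tr(\rho^k)$ as an \emph{amplitude} of a circuit, rather than as the bias of a SWAP-type test. Its square is then an acceptance probability with no additive offset, as \cc{SBQP} requires.

\subsection{Discussion and open problems}

Liu~\cite[Section~1.4]{Liu26a} observes that transferring the hardness of the classical min-entropy to the Shannon entropy would collapse \cc{PH}. Our results are consistent with this barrier. The number of qubits in our R\'enyi reduction is proportional to $1/|1-1/\alpha|$, which diverges at $\alpha=1$.

We leave two questions open.
\begin{enumerate}[label={\upshape(\alph*)}]
\item What is the exact complexity of \RQEA{\alpha} with constant gap when $\alpha$ is zero or not an integer? Our lower and upper bounds do not match at these orders.
\item The threshold in Theorem~\ref{thm:tsallis-informal} is exponentially large, comparable to the entropy of the maximally mixed state. Is \TQEA{q} with $0<q<1$ still \cc{PSPACE}-hard when the threshold is also constant? In that regime we prove only \cc{SBQP}-hardness.
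\end{enumerate}

\subsection{Related works}

Theorem~\ref{thm:renyi-informal} is a quantum counterpart of Watson's theorem that estimating the min-entropy of a samplable distribution is \cc{SBP}-complete~\cite{Wat16}, where the \emph{yes} instances are those of low entropy. Our hardness proof follows the same idea of placing an acceptance probability on one heavy outcome. Spectra with one heavy value and a flat tail are also standard in sample lower bounds, such as~\cite{AOST17}.

Edenhofer, Hasegawa, and Le Gall~\cite{EHL25} prove that exponentially precise spectral sums of sparse matrices are \cc{PP}-complete when the function has good polynomial approximations on the spectrum. The integer case of Theorem~\ref{thm:precise-informal} is an analog of their result, and we include it for contrast. Our \cc{PSPACE}-hard spectra come exponentially close to the singularity at $0$, where that hypothesis fails.

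Several related problems are known to be \cc{PSPACE}-hard. These include estimating a ground energy to exponential precision~\cite{FL18} and estimating the maximum output entropy of a channel~\cite{KLGN19,Liu26b}. Wocjan~\cite{Woc04} proves \cc{PSPACE}-hardness for the entropy of the time average of a Hamiltonian evolution. There the state is specified by long-time dynamics, whereas ours have polynomial-size preparation circuits.

Graph Laplacians were studied as density matrices in~\cite{BGS06}. In streaming algorithms, a dichotomy between even and non-even Schatten norms is due to Li and Woodruff~\cite{LW16}, and cycle counting yields lower bounds for such norms~\cite{AKSY20}. The effect of an algebraic singularity on a Riemann sum is classical~\cite{Nav61}; we derive the case that we need.

\section{Preliminaries}

Circuits use the gates Hadamard, $X$, CNOT, Toffoli, and $\operatorname{diag}(1,\mathrm{i})$. A real number is \emph{efficiently computable} if it can be approximated within $2^{-\ell}$ in time $\poly(\ell)$. A real function of $n$ is efficiently computable if the same holds in time $\poly(n,\ell)$. Implicit constants may depend on the order and on the constant $\varepsilon$.

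\subsection{Quantum entropies and their promise problems}

We use the limiting conventions $\Tr(\rho^0)=\rank\rho$, $\SR{1}=\ST{1}=\mathrm{S}$, and $\SR{\infty}(\rho)=-\ln\lambda_{\max}(\rho)$. Every R\'enyi entropy of an $n$-qubit state lies in $[0,n\ln2]$.

\begin{definition}[Following~\cite{LW25,Liu26a}]
Fix nonnegative, efficiently computable functions $t$ and $g$. An instance of $\RQEA{\alpha}[t,g]$ is a circuit $Q$ on $\poly(n)$ qubits, $n$ of which are marked as output. Let $\rho$ be the reduced state of $Q\ket{\bar0}$ on the output qubits.
\begin{itemize}
\item \emph{Yes:} $\SR{\alpha}(\rho)\ge t(n)+g(n)$.
\item \emph{No:} $\SR{\alpha}(\rho)\le t(n)-g(n)$.
\end{itemize}
The problem $\TQEA{q}[t,g]$ is defined in the same way with $\ST{q}$.
\end{definition}

Hardness for one gap implies hardness for every smaller positive gap. All our reductions can be padded so that $n$ exceeds any given constant. Hence $t$ and $g$ only need to be specified, and inequalities only need to be checked, for large $n$.

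\subsection{Small acceptance probabilities}

\begin{definition}[\cite{Kup15}]\label{def:sbqp}
A promise problem is in \cc{SBQP} if there are a polynomial $r$ and a polynomial-time uniform family of circuits $C_x$ such that $C_x$ accepts with probability at least $2^{-r(|x|)}$ on \emph{yes} instances and at most $2^{-r(|x|)-1}$ on \emph{no} instances. Exchanging \emph{yes} and \emph{no} defines \cc{coSBQP}.
\end{definition}

One may replace $r(|x|)$ by a polynomial-time computable integer $h(x)\in[0,r(|x|)]$. To restore the definition, toss $r(|x|)-h(x)$ further coins and reject unless all show heads.

Recall that a \cc{GapP} function is a difference of two $\#\cc{P}$ functions.

\begin{lemma}[\cite{FGHP99,FR99}]\label{lem:gapp}
The following hold.
\begin{enumerate}
\item For every $F\in\cc{GapP}$ and every sufficiently large polynomial $u$, a uniform family of circuits accepts each basis input $\ket{x}$ with probability exactly $F(x)^2/4^{u(|x|)}$.
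\item There is $F\in\cc{GapP}$ such that every circuit $C$ with $h$ Hadamard gates accepts with probability $F(C)/2^h$.
\end{enumerate}
\end{lemma}

\subsection{Computing entropies in polynomial space}

The following upper bound adapts Watrous's argument for the trace norm~\cite{Wat02}.

\begin{lemma}\label{lem:pspace}
If $g(n)\ge2^{-\poly(n)}$, then $\RQEA{\alpha}[t,g]$ and $\TQEA{q}[t,g]$ are in \cc{PSPACE} for all $\alpha\in[0,\infty]$ and $q\in[0,\infty)$.
\end{lemma}

\begin{proof}
If $Q$ has $h$ Hadamard gates, the entries of $2^h\rho$ are Gaussian integers. Each can be computed in polynomial space by summing over paths. The characteristic polynomial of a matrix is computable in \cc{NC}~\cite{Ber84}, and so are all roots of an integer polynomial, to a number of bits given in unary~\cite{Nef94}. An \cc{NC} computation can be simulated in polylogarithmic space~\cite{Bor77}. Composing these procedures on exponentially long inputs, we obtain in polynomial space any bit of the characteristic polynomial of $2^h\rho$, and any eigenvalue of $\rho$ to polynomially many bits.

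The rank of $\rho$ is $2^n$ minus the multiplicity of the root $0$, which handles order $0$. The functions $y^\alpha$ for $\alpha>0$ and $y\ln y$ are H\"older continuous on $[0,1]$. Their sums over the $2^n$ eigenvalues can therefore be computed to any precision $2^{-\poly(n)}$. Finally, $\lambda_{\max}(\rho)\ge2^{-n}$ and $\Tr(\rho^\alpha)\ge2^{-\alpha n}$, so taking logarithms loses only $O(n)$ bits.
\end{proof}

\section{Entropy bounds for two families of states}

This section contains the analytic part of the reductions. Its main result concerns the following family.

\begin{definition}[Cycle states]\label{def:cycle}
Let $T\ge2$ be a power of two, $N=8T$, and $b\in\{0,1\}$. A state of dimension $N$ has the \emph{$(T,b)$-cycle spectrum} if its eigenvalues are, for $j=0,\dots,T-1$,
\[
\frac2N\sin^2\frac{\pi j}{T}\quad(2b\text{ times each}),
\qquad
\frac2N\sin^2\frac{\pi(j+1/2)}{T}\quad(8-2b\text{ times each}).
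\]
For $2^n\ge N$, we write $\sigma_{n,T,b}$ for the $n$-qubit tensor product of such a state with a maximally mixed state.
\end{definition}

We say that a number $\theta(n,T)$ \emph{separates} two quantities $A_0(n,T)$ and $A_1(n,T)$ \emph{with margin $\Delta$} if one of them is at least $\theta+\Delta$ and the other is at most $\theta-\Delta$ for all large $T$. Which of the two is larger must not depend on $n$ or $T$.

\begin{theorem}[Entropies of cycle states]\label{thm:cycle}
In each case below there is a threshold $\theta(n,T)$, computable within $2^{-\ell}$ in time $\poly(n,\ell)$, with the stated property.
\begin{enumerate}
\item For $0\le q<1$, it separates $\ST{q}(\sigma_{n,T,0})$ and $\ST{q}(\sigma_{n,T,1})$ with margin $\Omega(2^{(1-q)n}\,T^{-1-2q})$.
\item For $\alpha\in[0,\infty]\setminus\{2,3,\dots\}$, it separates $\SR{\alpha}(\sigma_{n,T,0})$ and $\SR{\alpha}(\sigma_{n,T,1})$ with margin $\Omega(T^{-1-2\alpha})$ if $\alpha<\infty$, and with margin $\Omega(T^{-2})$ if $\alpha=\infty$.
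\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:cycle} in Sections~\ref{sec:riemann} and~\ref{sec:cycle-proof}. Depolarized states are treated in Section~\ref{sec:depolarized}.

\subsection{Riemann sums of powers of the sine}\label{sec:riemann}

For $y\in(0,1]$, put $f_\alpha(y)=y^\alpha$ if $\alpha\ne1$ and $f_1(y)=y\ln y$. Put $f_\alpha(0)=0$ for all $\alpha\ge0$. Define
\[
R_\alpha(T,\xi)=\frac1T\sum_{j=0}^{T-1}f_\alpha\Bigl(\sin^2\frac{\pi(j+\xi)}{T}\Bigr),
\qquad
M_\alpha(T,b)=\frac b4\,R_\alpha(T,0)+\Bigl(1-\frac b4\Bigr)R_\alpha\Bigl(T,\frac12\Bigr).
\]

\begin{lemma}\label{lem:riemann}
Let $\alpha\in[0,\infty)\setminus\{2,3,\dots\}$. There are constants $\gamma_0\ne\gamma_1$ such that, as $T\to\infty$,
\[
M_\alpha(T,b)=\mu_\alpha+\bigl(\gamma_b+o(1)\bigr)\,T^{-1-2\alpha}.
\]
Here $\mu_\alpha=\frac{\Gamma(2\alpha+1)}{4^\alpha\,\Gamma(\alpha+1)^2}$ for $\alpha\ne1$, and $\mu_1=\frac12-\ln2$.
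\end{lemma}

\begin{proof}
For $\alpha=0$ we have $R_0(T,0)=1-1/T$ and $R_0(T,1/2)=1$. Hence $M_0(T,b)=1-b/(4T)$, as required.

For $\alpha>0$, the function $f_\alpha(\sin^2x)$ is continuous, even, and $\pi$-periodic. Let
\[
c_k=c_{-k}=\frac1\pi\int_0^\pi f_\alpha(\sin^2x)\,e^{-2\mathrm{i}kx}\,\mathrm{d}x
\]
be its Fourier coefficients. We first show that
\begin{equation}\label{eq:decay}
c_0=\mu_\alpha
\qquad\text{and}\qquad
\lim_{k\to\infty}k^{1+2\alpha}c_k=\kappa\quad\text{for some }\kappa\ne0.
\end{equation}

\medskip\noindent\textbf{The case of non-integer $\alpha$.}
A standard beta integral~\cite[Section~5.12]{DLMF} states that
\[
c_k=\frac{(-1)^k\,\Gamma(2\alpha+1)}{4^\alpha\,\Gamma(\alpha+k+1)\,\Gamma(\alpha-k+1)}.
\]
In particular, $c_0=\mu_\alpha$. The reflection formula gives $1/\Gamma(\alpha-k+1)=(-1)^{k+1}\Gamma(k-\alpha)\sin(\pi\alpha)/\pi$. Therefore
\[
c_k=\kappa\cdot\frac{\Gamma(k-\alpha)}{\Gamma(k+\alpha+1)},
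\qquad\text{where}\quad
\kappa=-\frac{\Gamma(2\alpha+1)\sin(\pi\alpha)}{4^\alpha\,\pi}\ne0.
\]
By Stirling's formula, the ratio of gamma functions is asymptotic to $k^{-1-2\alpha}$. This proves~\eqref{eq:decay}.

\medskip\noindent\textbf{The case $\alpha=1$.}
Multiply the Fourier series $\ln\sin^2x=-2\ln2-\sum_{k\ne0}e^{2\mathrm{i}kx}/|k|$, which converges in $L^2$, by $\sin^2x=\frac12-\frac14(e^{2\mathrm{i}x}+e^{-2\mathrm{i}x})$. This gives $c_0=\frac12-\ln2$ and, for $k\ge2$,
\[
c_k=-\frac1{2k}+\frac14\Bigl(\frac1{k-1}+\frac1{k+1}\Bigr)=\frac{1}{2k(k^2-1)}.
\]
So~\eqref{eq:decay} holds with $\kappa=1/2$.

\medskip\noindent\textbf{Summing over the sample points.}
By~\eqref{eq:decay}, the Fourier series converges absolutely, and hence equals $f_\alpha(\sin^2x)$ everywhere. The average of $e^{2\pi\mathrm{i}kj/T}$ over $j=0,\dots,T-1$ is $1$ if $T$ divides $k$, and $0$ otherwise. Thus $R_\alpha(T,\xi)=\sum_{l\in\mathbb{Z}}c_{lT}\,e^{2\pi\mathrm{i}l\xi}$, and
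\[
M_\alpha(T,b)=c_0+2\sum_{l\ge1}w_{b,l}\,c_{lT},
\qquad\text{where}\quad
w_{b,l}=\begin{cases}1,&l\text{ even},\\ b/2-1,&l\text{ odd}.\end{cases}
\]
Again by~\eqref{eq:decay}, $T^{1+2\alpha}c_{lT}$ tends to $\kappa\,l^{-1-2\alpha}$, and it is $O(l^{-1-2\alpha})$ uniformly in $T$. Dominated convergence gives the claimed expansion with $\gamma_b=2\kappa\sum_{l\ge1}w_{b,l}\,l^{-1-2\alpha}$. Finally,
\[
\gamma_1-\gamma_0=\kappa\sum_{l\ge1,\ l\text{ odd}}l^{-1-2\alpha}\ne0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}\label{sec:cycle-proof}

\begin{proof}
The eigenvalues of $\sigma=\sigma_{n,T,b}$ have the form $2^{1-n}y$, where $y$ is one of the squared sines in Definition~\ref{def:cycle}. The average of $f_\alpha(y)$ over all $2^n$ eigenvalues is $M_\alpha(T,b)$. Consequently,
\begin{equation}\label{eq:traces}
\Tr(\sigma^\alpha)=2^{(1-\alpha)n+\alpha}M_\alpha(T,b)\quad(\alpha\ne1,\infty),
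\qquad
\mathrm{S}(\sigma)=(n-1)\ln2-2M_1(T,b).
\end{equation}

For a finite order $\alpha\notin\{2,3,\dots\}$, fix a rational number $\gamma_*$ strictly between $\gamma_0$ and $\gamma_1$, and put
\[
M^*_\alpha(T)=\mu_\alpha+\gamma_*T^{-1-2\alpha}.
\]
By Lemma~\ref{lem:riemann}, $M^*_\alpha(T)$ separates $M_\alpha(T,0)$ and $M_\alpha(T,1)$ with margin $\Omega(T^{-1-2\alpha})$. Since $\alpha$ is efficiently computable and $T\le2^n$, we can compute $M^*_\alpha(T)$ within $2^{-\ell}$ in time $\poly(n,\ell)$.\footnote{For a fixed efficiently computable $x\ge1$, truncate $\Gamma(x)=\int_0^\infty y^{x-1}e^{-y}\,\mathrm{d}y$ at $y=O(\ell)$ and integrate $O(\ell)$ terms of the Taylor series of $e^{-y}$.}

For item~(1), take
\[
\theta=\frac{2^{(1-q)n+q}M^*_q(T)-1}{1-q}.
\]
By~\eqref{eq:traces}, $\ST{q}(\sigma)-\theta=\frac{2^{(1-q)n+q}}{1-q}\bigl(M_q(T,b)-M^*_q(T)\bigr)$, which gives the stated margin.

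For item~(2) with $\alpha<\infty$, Equation~\eqref{eq:traces} gives $\SR{\alpha}(\sigma)=n\ln2+h_\alpha(M_\alpha(T,b))$, where
\[
h_\alpha(x)=\frac{\alpha\ln2+\ln x}{1-\alpha}\quad(\alpha\ne1),
\qquad
h_1(x)=-\ln2-2x.
\]
Since $\mu_\alpha>0$ for $\alpha\ne1$, the function $h_\alpha$ is smooth near $\mu_\alpha$ with nonzero derivative. Hence $\theta=n\ln2+h_\alpha(M^*_\alpha(T))$ has the stated margin.

It remains to treat $\alpha=\infty$. As $T$ is even, the largest value of $y$ is $1$ for $b=1$ and $\cos^2\frac{\pi}{2T}$ for $b=0$. Using $-\ln\cos^2x\ge x^2$ on $[0,\pi/2)$, we get
\[
\SR{\infty}(\sigma_{n,T,1})=(n-1)\ln2,
\qquad
\SR{\infty}(\sigma_{n,T,0})\ge(n-1)\ln2+\frac{\pi^2}{4T^2}.
\]
So $\theta=(n-1)\ln2+T^{-2}$ has margin $T^{-2}$.
\end{proof}

\subsection{Bounds for depolarized states}\label{sec:depolarized}

For $w\in[0,1]$, let $\omega_w=(1-w)\ketbra{0^n}{0^n}+w\,I/2^n$.

\begin{lemma}\label{lem:depolarized}
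Let $\alpha\in(0,1)\cup(1,\infty]$ and $p\in[0,1]$. Put $\beta=|1-1/\alpha|$ and $Z=p\,2^{\beta n}$.
\begin{enumerate}
\item If $\alpha<1$, then $\displaystyle\frac{\ln Z}{\beta}\le\SR{\alpha}(\omega_p)\le\ST{\alpha}(\omega_p)\le\frac{Z^\alpha}{1-\alpha}$.
\item If $\alpha>1$, then $\displaystyle\frac{\ln Z}{\beta}\le n\ln2-\SR{\alpha}(\omega_{1-p})\le\frac{Z}{\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha<1$, so that $\alpha\beta=1-\alpha$ and $2^n(p/2^n)^\alpha=Z^\alpha$. One eigenvalue of $\omega_p$ lies in $[p/2^n,1]$, and the others equal $p/2^n$. Hence $Z^\alpha\le\Tr(\omega_p^\alpha)\le1+Z^\alpha$. Item~(1) follows from this and $\ln x\le x-1$.

Let $\alpha>1$. In terms of the Schatten norm, $\SR{\alpha}(\rho)=-\beta^{-1}\ln\|\rho\|_\alpha$ and $\|I/2^n\|_\alpha=2^{-\beta n}$. The largest eigenvalue of $\omega_{1-p}$ is at least $p$. With the triangle inequality, this gives $p\le\|\omega_{1-p}\|_\alpha\le p+2^{-\beta n}$. Therefore $n\ln2-\SR{\alpha}(\omega_{1-p})$ lies between $\beta^{-1}\ln Z$ and $\beta^{-1}\ln(1+Z)\le Z/\beta$.
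\end{proof}

\section{Computational complexity of \texorpdfstring{\RQEA{\alpha}}{RenyiQEA}}

This section treats positive R\'enyi orders with a gap that is at least inverse-polynomial.

\begin{theorem}[Complexity of \RQEA{\alpha}]\label{thm:renyi}
Fix $\varepsilon\in(0,1)$. In items~(1) and~(2), let $t$ and $g>0$ satisfy
\[
2^{-n^{1-\varepsilon}}\le t(n)-g(n)\qquad\text{and}\qquad t(n)+g(n)\le n^{1-\varepsilon}
\]
for all large $n$; for example, $t=2$ and $g=1$.
\begin{enumerate}
\item For $0<\alpha<1$, both $\RQEA{\alpha}[t,g]$ and $\TQEA{\alpha}[t,g]$ are \cc{SBQP}-hard.
\item For $1<\alpha\le\infty$, $\RQEA{\alpha}[n\ln2-t,g]$ is \cc{coSBQP}-hard.
\item For $\alpha\in\{2,3,\dots\}\cup\{\infty\}$, $\RQEA{\alpha}[t',g']$ is in \cc{coSBQP} for every threshold $t'$ and every gap $g'\ge1/\poly(n)$.
\end{enumerate}
The hardness holds for states with at most two distinct eigenvalues.
\end{theorem}

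\subsection{Hardness for positive orders other than \texorpdfstring{$1$}{1}}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}(1) and~(2)]
Take a problem in \cc{SBQP} and an input $x$, with circuit $C_x$ and exponent $r=r(|x|)$ as in Definition~\ref{def:sbqp}. Let $s$ be an integer that exceeds $r$, the size of $C_x$, and a large constant. Put $c=\lceil1/\varepsilon\rceil$, $k=s^c$, and $\beta=|1-1/\alpha|$. Compute an integer $n$ with
\[
\frac{(r+1/2)k}{\beta}\le n\le\frac{(r+1/2)k}{\beta}+2.
\]
Then $n=O(k^{1+1/c})$. Since $c/(c+1)>1-\varepsilon$, the ratio $k/n^{1-\varepsilon}$ tends to infinity with $s$.

The circuit $Q$ runs $k$ copies of $C_x$ and writes the AND of their output qubits into a flag. Let $p$ be the probability that the flag is $1$. If $\alpha>1$, the circuit then negates the flag. Next, it prepares $n$ ancillas in the state $\ket{+}$ and, controlled on the flag, XORs them into $n$ fresh output qubits. The output state is exactly $\omega_p$ if $\alpha<1$, and $\omega_{1-p}$ if $\alpha>1$.

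Let $\Delta$ denote $\SR{\alpha}(\omega_p)$ or $\ST{\alpha}(\omega_p)$ if $\alpha<1$, and $n\ln2-\SR{\alpha}(\omega_{1-p})$ if $\alpha>1$. We apply Lemma~\ref{lem:depolarized} with $Z=p\,2^{\beta n}$.
\begin{itemize}
\item For \emph{yes} instances, $p\ge2^{-rk}$. Hence $Z\ge2^{k/2}$ and $\Delta\ge k\ln2/(2\beta)\ge n^{1-\varepsilon}\ge t+g$.
\item For \emph{no} instances, $p\le2^{-(r+1)k}$. Hence $Z\le2^{2\beta-k/2}$ and $\Delta\le2^{-\Omega(k)}\le2^{-n^{1-\varepsilon}}\le t-g$.
\end{itemize}
For $\alpha<1$, this proves item~(1). For $\alpha>1$, large $\Delta$ means low entropy, so the reduction exchanges \emph{yes} and \emph{no} instances. This proves item~(2).
\end{proof}

\subsection{Containment for integer orders and for \texorpdfstring{$\alpha=\infty$}{infinite order}}

We use the cyclic-shift identity that underlies the test of~\cite{EAO02}.

\begin{lemma}\label{lem:shift}
Given a circuit $Q$ with output state $\rho$ and an integer $k\ge2$, one can construct in time $\poly(|Q|,k)$ a circuit that accepts with probability $\bigl(\Tr\rho^k\bigr)^2=\exp\bigl(-2(k-1)\SR{k}(\rho)\bigr)$.
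\end{lemma}

\begin{proof}
Let $\Pi$ cyclically permute the output registers of $k$ copies of $Q$. Apply $(Q^\dagger)^{\otimes k}\,\Pi\,Q^{\otimes k}$ to $\ket{\bar0}$, and accept if all qubits are measured as $0$. The amplitude of this outcome is $\Tr(\Pi\rho^{\otimes k})=\Tr(\rho^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}(3)]
Let $R=R(n)$ be a positive integer-valued polynomial with $g'\ge1/R$, and put $\bar t=\min\{t'(n),n+1\}$. Entropies are at most $n$. Hence \emph{yes} instances have $\SR{\alpha}(\rho)\ge\bar t+1/R$, and \emph{no} instances have $\SR{\alpha}(\rho)\le\bar t-1/R$.

Set $k=\alpha$ if $\alpha$ is finite, and $k=2nR+1$ otherwise. The inequalities $\lambda_{\max}^k\le\Tr(\rho^k)\le\lambda_{\max}^{k-1}$ give
\[
\SR{\infty}(\rho)\le\SR{k}(\rho)\le\SR{\infty}(\rho)+\frac{n}{k-1}.
\]
In both cases, therefore, $|\SR{k}(\rho)-\SR{\alpha}(\rho)|\le1/(2R)$.

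Run $2R$ copies of the circuit in Lemma~\ref{lem:shift}, and accept if all of them accept. The acceptance probability is $P=\exp(-4R(k-1)\SR{k}(\rho))$. Let $h_0=4R(k-1)\bar t/\ln2$, and compute an integer $h\ge0$ with $|h-h_0|\le1$. Note that $h\le\poly(n)$ and $2(k-1)/\ln2\ge2$.
\begin{itemize}
\item For \emph{no} instances, $\log_2P\ge-h_0+2\ge-h$.
\item For \emph{yes} instances, $\log_2P\le-h_0-2\le-h-1$.
\end{itemize}
By the remark after Definition~\ref{def:sbqp}, the problem is in \cc{coSBQP}.
\end{proof}

\subsection{Consequences under Turing reductions}

A Turing reduction to a promise problem must succeed however the oracle answers queries outside the promise.

\begin{corollary}\label{cor:turing}
For every $\alpha\in(0,1)\cup(1,\infty]$, the problems in Theorem~\ref{thm:renyi}(1) and~(2) are \cc{PP}-hard under Turing reductions. When restricted to states with at most $d(n)$ distinct eigenvalues, for a polynomial $d\ge2$, they are Turing equivalent to \cc{PP}.
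\end{corollary}

\begin{proof}
For hardness, it suffices to count satisfying assignments with an oracle for an \cc{SBQP} problem. We use the standard shifting search (cf.~\cite{AA13,Kup15}). Let $K$ be four times the number of satisfying assignments of a formula in $s$ variables. Given integers $y$ and $0\le j\le s$, consider deciding whether $|K-y|\ge2^{j+1}$ (``far'') or $|K-y|\le2^j$ (``near''). Since $K-y$ is a \cc{GapP} function, this problem is in \cc{SBQP} by Lemma~\ref{lem:gapp}(1).

Suppose we know $y$ with $|K-y|\le2^{j+2}$, as we do initially for $y=0$ and $j=s$. Query the nine points $y+i2^j$ with $|i|\le4$. At least one is answered ``near'', and every such point $y'$ satisfies $|K-y'|<2^{j+1}$. Continue with $y'$ and $j-1$. After the round $j=0$ we have $|K-y'|<2$, which determines the multiple of four $K$.

For the upper bound, a $\#\cc{P}$ oracle computes the rational numbers $\Tr(\rho^j)$ for $j\le2d$ exactly, by Lemmas~\ref{lem:gapp}(2) and~\ref{lem:shift}. These numbers form the Gram matrix of $I,\rho,\dots,\rho^d$. Gaussian elimination then gives the minimal polynomial $\chi$ of $\rho$, with coefficients of polynomial length. Its roots are simple, are at least inverse-exponentially far apart~\cite{Mah64}, and can be approximated to polynomially many bits in polynomial time. The multiplicity of a root $\lambda$ as an eigenvalue of $\rho$ is $\Tr L_\lambda(\rho)$, where $L_\lambda(x)=\chi(x)/((x-\lambda)\chi'(\lambda))$. We evaluate this integer from the moments and round. The entropy follows from the spectrum, and $\cc{P}^{\#\cc{P}}=\cc{P}^{\cc{PP}}$ completes the proof.
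\end{proof}

\section{Computational complexity of \texorpdfstring{\TQEA{q}}{TsallisQEA}}

We now prove the \cc{PSPACE}-completeness results.

\begin{theorem}[\TQEA{q} is \cc{PSPACE}-complete when $0\le q<1$]\label{thm:tsallis}
Fix $0\le q<1$ and $\varepsilon\in(0,1)$. There is an efficiently computable threshold $t$ such that $\TQEA{q}[t,g]$ is \cc{PSPACE}-complete for every gap satisfying
\[
2^{-\poly(n)}\le g(n)\le2^{(1-q)n-n^\varepsilon}.
\]
\end{theorem}

We reduce from evaluating quantified Boolean formulas, which is \cc{PSPACE}-complete~\cite{SM73}. By adding dummy variables, we may assume that the input is
\begin{equation}\label{eq:qbf}
\Phi=\exists y_1\,\forall y_2\cdots\exists y_{D-1}\,\forall y_D\ \phi(y_1,\dots,y_D),
\end{equation}
where $D$ is even and exceeds both the size of $\phi$ and any given constant. Let $b\in\{0,1\}$ be the truth value of $\Phi$, and put $T=8^D$ and $N=8T$.

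\subsection{Mapping quantified Boolean formulas to cycle states}

For distinct $u,v\in\{1,2,3\}$, let $E_{uv}$ be the CNOT gate $z_u\leftarrow z_u\oplus z_v$ on three bits $z_1,z_2,z_3$. The next lemma is the construction of~\cite{Bar89,BC92,CF91} in the form that we need.

\begin{lemma}\label{lem:program}
There are gates $G_0,\dots,G_{T-1}$, each the identity or some $E_{uv}$, such that $G_{T-1}\cdots G_0=E_{12}^{\,b}$. Given $\Phi$ and $j$ in binary, $G_j$ is computable in time $\poly(D)$.
\end{lemma}

\begin{proof}
For a string $y$ of length $D$, let $\val(y)=\phi(y)$. For a shorter string, let $\val(y)=1\oplus\val(y0)\val(y1)$. Two consecutive levels of NAND gates compute an OR of ANDs, so the empty string has value $b$.

For each string $y$ and each pair $u\ne v$, we define a sequence $P(y;u,v)$ of $8^{D-|y|}$ gates that implements $E_{uv}^{\val(y)}$. If $|y|=D$, it is the single gate $E_{uv}^{\phi(y)}$. Otherwise, let $w$ be the third index, and apply in order
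\[
P(y0;u,w),\quad P(y1;w,v),\quad P(y0;u,w),\quad P(y1;w,v),\quad E_{uv},
\]
followed by identity gates up to length $8^{D-|y|}$.

To verify this, write $a_0=\val(y0)$ and $a_1=\val(y1)$. By induction, the first four blocks add $a_1z_v$ to $z_w$ twice, which restores $z_w$. To $z_u$ they add
\[
a_0z_w\oplus a_0(z_w\oplus a_1z_v)=a_0a_1z_v.
\]
After $E_{uv}$, the total added to $z_u$ is $\val(y)z_v$, as required.

Let $G_0,\dots,G_{T-1}$ be the sequence for the empty string and $(u,v)=(1,2)$. To find $G_j$, read the $D$ octal digits of $j$, most significant first. A digit in $\{0,1,2,3\}$ selects a recursive block. A digit $4$ followed only by zeros selects the current gate $E_{uv}$, and every other case selects the identity. If the recursion reaches a leaf, evaluate $\phi$ once.
\end{proof}

\begin{lemma}\label{lem:state}
Given $\Phi$, one can construct in time $\poly(D)$ a circuit whose $(3D+3)$-qubit output state $\rho_\Phi$ has the $(T,b)$-cycle spectrum.
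\end{lemma}

\begin{proof}
On a $3D$-qubit clock and three data qubits, define the unitary
\[
W=\sum_{j=0}^{T-2}\ketbra{j+1}{j}\otimes G_j\;-\;\ketbra{0}{T-1}\otimes G_{T-1},
\qquad\text{and let}\quad
\rho_\Phi=\frac{(I-W)(I-W)^\dagger}{2N}.
\]

\medskip\noindent\textbf{Preparation.}
Controlled-$W$ has an exact circuit of size $\poly(D)$ with clean ancillas. First compute a description of $G_j$ reversibly from the clock, apply $G_j$ if the control is $1$, and uncompute the description. Then, if the control is $1$, apply the sign $-1$ when $j=T-1$ and increment the clock modulo $T$.

Prepare $N^{-1/2}\sum_x\ket{x}_{\mathsf{E}}\ket{x}_{\mathsf{A}}$ and a control qubit in the state $(\ket0-\ket1)/\sqrt2$. Apply controlled-$W$ to $\mathsf{A}$. Since $T$ is even, $W$ always changes the parity of the clock. Thus XORing the least significant clock bits of $\mathsf{E}$ and $\mathsf{A}$ into the control resets it to $\ket0$. The remaining state is
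\[
\frac1{\sqrt{2N}}\sum_x\ket{x}_{\mathsf{E}}\otimes(I-W)\ket{x}_{\mathsf{A}},
\]
whose reduced state on $\mathsf{A}$ is $\rho_\Phi$.

\medskip\noindent\textbf{Spectrum.}
Let $V=\sum_j\ketbra{j}{j}\otimes G_{j-1}\cdots G_0$, where the product is $I$ for $j=0$. This unitary is used only in the analysis. By Lemma~\ref{lem:program},
\[
V^\dagger WV=\sum_{j=0}^{T-2}\ketbra{j+1}{j}\otimes I+\ketbra{0}{T-1}\otimes\bigl(-E_{12}^{\,b}\bigr).
\]
The gate $E_{12}$ fixes four basis states and exchanges two pairs. Hence $-E_{12}^{\,b}$ has eigenvalue $+1$ with multiplicity $2b$, and eigenvalue $-1$ with multiplicity $8-2b$.

Fix an eigenvector of $-E_{12}^{\,b}$ with eigenvalue $\zeta\in\{\pm1\}$ in the data register. Then $V^\dagger WV$ acts on the clock as a cyclic shift with one edge of weight $\zeta$, whose characteristic polynomial is $z^T-\zeta$. Its eigenvalues are $e^{2\mathrm{i}x}$, where $x=\pi j/T$ if $\zeta=1$ and $x=\pi(j+1/2)/T$ if $\zeta=-1$, for $j=0,\dots,T-1$. Each contributes the eigenvalue $|1-e^{2\mathrm{i}x}|^2/(2N)=(2/N)\sin^2x$ to $\rho_\Phi$. This is the spectrum in Definition~\ref{def:cycle}.
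\end{proof}

\subsection{The cases of \texorpdfstring{$0\le q<1$}{0 <= q < 1}}\label{sec:tsallis-proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsallis}]
Containment is Lemma~\ref{lem:pspace}. For hardness, fix an integer $c>1/\varepsilon$, so that $c\ge2$, and define
\[
D(n)=2\lfloor n^{1/c}\rfloor,\qquad T(n)=8^{D(n)},\qquad t(n)=\theta(n,T(n)),
\]
with $\theta$ from Theorem~\ref{thm:cycle}(1). Then $t$ is efficiently computable and $T(n)=2^{o(n^\varepsilon)}$.

Given $\Phi$ as in~\eqref{eq:qbf}, set $n=(D/2)^c$. Then $D(n)=D$, and $n\ge3D+3$ because $D$ is large. The reduction outputs the circuit of Lemma~\ref{lem:state} with $n-3D-3$ further output qubits, each one half of an EPR pair. The output state is $\sigma_{n,T(n),b}$.

By Theorem~\ref{thm:cycle}(1), $t(n)$ separates the Tsallis entropies for $b=0$ and $b=1$ with margin
\[
\Omega\bigl(2^{(1-q)n}\,T(n)^{-1-2q}\bigr)=2^{(1-q)n-o(n^\varepsilon)}\ge g(n).
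\]
We have therefore reduced either the true formulas or the false formulas to $\TQEA{q}[t,g]$, and which of the two holds depends only on $q$. Both languages are \cc{PSPACE}-complete.
\end{proof}

\subsection{R\'enyi entropies with an exponentially small gap}

The same states classify the precise version of the R\'enyi problem.

\begin{theorem}\label{thm:precise}
Fix $\alpha\in[0,\infty]$ and $\varepsilon\in(0,1)$. There is an efficiently computable threshold $t$ such that, whenever $2^{-\poly(n)}\le g(n)\le2^{-n^\varepsilon}$, the problem $\RQEA{\alpha}[t,g]$ is
\begin{enumerate}
\item \cc{PSPACE}-complete if $\alpha\notin\{2,3,\dots\}$;
\item \cc{PP}-complete if $\alpha\in\{2,3,\dots\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~(1), containment is Lemma~\ref{lem:pspace}. For hardness, use the reduction of Section~\ref{sec:tsallis-proof} with the threshold from Theorem~\ref{thm:cycle}(2). The margin is $T(n)^{-O(1)}=2^{-o(n^\varepsilon)}\ge g(n)$.

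For containment in item~(2), put $\bar t=\min\{t(n),n+1\}$ and run the circuit of Lemma~\ref{lem:shift} with $k=\alpha$. Its acceptance probability is below $e^{-2(\alpha-1)\bar t}$ on \emph{yes} instances and above this value on \emph{no} instances, in each case by at least $2^{-\poly(n)}$. By Lemma~\ref{lem:gapp}(2), comparing it with a dyadic approximation of this value amounts to finding the sign of a \cc{GapP} function. This is in \cc{PP}.

For hardness, we reduce from deciding whether a formula in $s$ variables has $K>2^{s-1}$ satisfying assignments. Dummy variables make $s$ large. Take $n=s^c$ for an integer $c>1/\varepsilon$. Write the AND of a random bit and the value of the formula at a random assignment into one output qubit, and leave the other output qubits in $\ket0$. The entropy is
\[
H(p)=\frac{\ln(p^\alpha+(1-p)^\alpha)}{1-\alpha},\qquad\text{where}\quad p=\frac{K}{2^{s+1}}\le\frac12.
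\]
The function $H$ increases on $[0,1/2]$, and $H'(1/4)>0$. So the entropy is at most $H(1/4)$ on \emph{no} instances and at least $H(1/4)+\Omega(2^{-s})$ on \emph{yes} instances. Since $s=o(n^\varepsilon)$, the threshold $t(n)=H(1/4)+2^{-n^\varepsilon}$ works.
\end{proof}

\section{Computational hardness of the order-\texorpdfstring{$0$}{0} R\'enyi entropy}

At order $0$ we have $\ST{0}(\rho)=\rank\rho-1$ and $\SR{0}(\rho)=\ln\rank\rho$. Theorem~\ref{thm:tsallis} thus shows that approximating the rank additively is \cc{PSPACE}-complete, even with error $2^{n-n^\varepsilon}$. For multiplicative approximation we prove the following.

\begin{theorem}\label{thm:zero}
For every $\varepsilon\in(0,1)$, there is an efficiently computable threshold $t$ such that every language in \cc{PH} reduces to $\RQEA{0}[t,n^{1-\varepsilon}]$.
\end{theorem}

The proof uses the inclusion $\cc{PH}\subseteq\cc{BP}\cdot\cc{C_{=}P}$, applied to the complement of the language.

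\begin{lemma}[\cite{TO92,Tar93}]\label{lem:toda}
For every $L\in\cc{PH}$, there are $F\in\cc{GapP}$ and a polynomial $\ell$ with the following property. The fraction of $y\in\{0,1\}^{\ell(|x|)}$ with $F(x,y)\ne0$ is at least $2/3$ if $x\in L$, and at most $1/3$ if $x\notin L$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Take $F$ and $\ell=\ell(|x|)$ from Lemma~\ref{lem:toda}. We may enlarge $\ell$ by appending bits that $F$ ignores. So assume that $\ell\ge3$ and that the circuit of Lemma~\ref{lem:gapp}(1) for $F(x,\cdot)$ has size at most $\ell$.

Prepare a uniform superposition over $y$, and run this circuit on $(x,y)$. If it accepts, write $(1,y)$ into $\ell+1$ fresh output qubits; otherwise leave them zero. The output state $\rho$ is diagonal, and $\ket{1,y}$ is in its support exactly when $F(x,y)\ne0$.
\begin{itemize}
\item If $x\in L$, then $\rank\rho\ge2^{\ell+1}/3$.
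\item If $x\notin L$, then $\rank\rho\le2^\ell/3+1\le2^{\ell+1}/4$.
\end{itemize}
Fix an integer $c>1/\varepsilon$, and output a circuit for $\rho^{\otimes k}$ with $k=(\ell+1)^{c-1}$. This state has $n=(\ell+1)^c$ qubits, so $k=n^{1-1/c}$. Its entropy is at least $n\ln2-k\ln3$ if $x\in L$, and at most $n\ln2-k\ln4$ otherwise. The threshold $t(n)=n\ln2-\frac12n^{1-1/c}\ln12$ separates these values with margin $\frac12n^{1-1/c}\ln\frac43$, which is at least $n^{1-\varepsilon}$ for large $n$.
\end{proof}

\end{document}
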